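# Trickle-down for partite complexes by averaging out one coordinate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the trickle-down theorem of Abdolazimi and Oveis Gharan for partite complexes, under a weaker hypothesis and with a better constant. The proof compares two sums of norms before and after one coordinate is averaged out. Its estimates use only Cauchy–Schwarz and the triangle inequality. It needs no matrix trickle-down, Lorentzian polynomials, Bochner inequality, or spectral gap for a walk on facets.

## 1. Introduction

Let $X$ be a finite pure $(d+1)$-partite complex with parts $T_0,\dots,T_d$, where $d\ge1$. Let $\sigma=(\sigma_0,\dots,\sigma_d)$, with $\sigma_i\in T_i$, be a random facet whose law $\pi$ has full support.

For a face $\tau$ of codimension at least 2, let $P_\tau$ be the random walk on the 1-skeleton of its link, where the edge $\{x,y\}$ has weight $\Pr[x,y\in\sigma\mid\tau\subseteq\sigma]$. The complex is *totally connected* if all these graphs are connected. Write $P=P_\emptyset$. Put $\epsilon_{ii}=0$, and for $i\ne j$ put
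$$\epsilon_{ij}=\max\Big(0,\ \max_\tau\lambda_2(P_\tau)\Big),$$
where $\tau$ ranges over the faces that miss exactly the parts $T_i$ and $T_j$.

**Theorem 1.** *Let $(X,\pi)$ be totally connected and let $0<\delta<1$. If $\sum_j\epsilon_{ij}\le1-\delta$ for every $i$, then*
$$\lambda_2(P)\le\frac{1-\delta}{d\,\delta}.$$

The hypotheses pass to links, because a codimension-2 link of a link of $X$ is a codimension-2 link of $X$. So the theorem also gives $\lambda_2(P_\tau)\le\frac{1-\delta}{(k-1)\delta}$ for every face $\tau$ of codimension $k\ge2$.

### Previous results

Oppenheim's trickle-down theorem [Op1] covers the case where every $\epsilon_{ij}\le(1-\delta)/d$. Abdolazimi and Oveis Gharan [AO] showed that a bound on average suffices, using the matrix trickle-down theorem of [ALO]. Their main theorem is Theorem 1 with stronger hypotheses and an extra factor $c>1$ in the conclusion; see Section 3.

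Leake and Oveis Gharan [LO] used Lorentzian polynomials on cones to prove the bound of Theorem 1. They assume only $\lambda_{\max}(\mathcal I)\le1-\delta$, where $\mathcal I=(\epsilon_{ij})$, and they also give a finer bound in terms of hitting probabilities.

The simplest proofs I know are due to Guo and Zhang [GZ] and, independently, Chen and Liu [CL]; see also [BLO]. They use the Bochner method for the Laplacian $L=\sum_iL_i$ of the Glauber dynamics on facets. This route reaches Theorem 1 in four steps.

1. Prove $\langle L_if,L_jf\rangle\ge-\epsilon_{ij}\|L_if\|\|L_jf\|$. In [CL] this is done by comparing the spectra of up-down and down-up walks, reducing to additive functions, and rescaling. In [GZ] it is done with maximal correlation and a $3\times3$ Gram matrix.
2. Expand $L^2$ to get $L^2\succeq\delta L$.
3. Deduce a spectral gap, and hence a Poincaré inequality, on facets.
4. Return to the walk on vertices by a variance computation, following [AJKPV].

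By refining the last step, [CL] obtain the slightly sharper bound $\frac{1-\delta}{1+(d-1)\delta}$. Leake and Li [LL] extend the method with Schur complements and obtain sharp bounds for marginals.

### What is new

The contribution of this paper is the proof. It has one lemma, which says how much averaging out $\sigma_j$ can increase a function's dependence on $\sigma_i$. Applying the lemma to a single extremal function compares two sums of norms, and substituting an eigenvector of $P$ finishes the argument. The operator $L$, its square, its spectrum and the Poincaré inequality never appear.

The idea comes from the classical "dusting" proof of Dobrushin's uniqueness theorem [Dob, Fö], which uses sup-norm oscillations and total-variation influences. Gradient versions appear in work on log-Sobolev inequalities [Ze], and sums of distances to subspaces serve as a potential in [Op2]. The observation that is new, to my knowledge, is that Dobrushin's one-step inequality holds for $L^2$ oscillations with exactly the spectral coefficient $\epsilon_{ij}$.

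Section 2 is the entire proof of Theorem 1. Section 3 checks that it contains the theorem of [AO]. Section 4, which neither needs, derives several of the later results from the same lemma.

## 2. Proof of Theorem 1

We work with real functions of the facet $\sigma$, with $\langle f,g\rangle=\mathbb E[fg]$ and $\|f\|^2=\mathbb E[f^2]$. Define
$$E_jf=\mathbb E[f\mid\sigma_k,\ k\ne j],\qquad E_{ij}f=\mathbb E[f\mid\sigma_k,\ k\ne i,j],\qquad D_j(f)=\|f-E_jf\|.$$
Conditional expectations are orthogonal projections. So $D_j(f)$ is the distance from $f$ to the functions that do not depend on $\sigma_j$.

We first put the two hypotheses in their standard functional form.

**(F1)** *If $D_j(f)=0$ for all $j$, then $f$ is constant.*

Such an $f$ agrees on any two facets that differ in one vertex. In dimension 0 this is the claim. In general, induction on the dimension, applied to the link of a vertex $x$, shows that $f$ takes a single value on the facets containing $x$. Adjacent vertices get the same value, and the 1-skeleton is connected.

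**(F2)** *If $i\ne j$, $E_ja=a$ and $E_{ij}a=0$, then $\|E_ia\|\le\epsilon_{ij}\|a\|$.*

Condition on the face $\tau=\{\sigma_k:k\ne i,j\}$. Its link is a bipartite graph, so $P_\tau$ has symmetric spectrum. Hence $P_\tau$ has norm at most $\epsilon_{ij}$ on the functions with mean zero on each side. Now $a$ is a mean-zero function on the side $T_i$. Extended by zero, it is mapped by $P_\tau$ to $E_ia$ on the side $T_j$. Square the resulting inequality and average over $\tau$.

**Lemma 2.** *For every $f$ and all $i\ne j$,*
$$D_i(E_jf)\le D_i(f)+\epsilon_{ij}\,D_j(f).$$

*Proof.* Subtracting $E_{ij}f$ from $f$ changes none of the three terms, so assume $E_{ij}f=0$. Put
$$a=E_jf,\qquad r=a-E_ia,\qquad t=1-\epsilon_{ij}^2\ge0 .$$
We must bound $\|r\|$. By Pythagoras and (F2), $\langle r,a\rangle=\|r\|^2\ge t\|a\|^2$. So $r$ is nearly parallel to $a$:
$$\|r-ta\|^2=(1-2t)\|r\|^2+t^2\|a\|^2\le(1-t)\|r\|^2=\epsilon_{ij}^2\|r\|^2 .$$
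Since $r\perp E_if$ and $a\perp f-a$, Cauchy–Schwarz gives
$$\|r\|^2=\langle r,a\rangle=\langle r,\,f-E_if\rangle-\langle r-ta,\,f-a\rangle\le\|r\|\,D_i(f)+\epsilon_{ij}\|r\|\,D_j(f).\qquad\blacksquare$$

*Proof of Theorem 1.* For functions $f$ of mean zero, define
$$A(f)=\sum_i\big\|\mathbb E[f\mid\sigma_i]\big\|,\qquad B(f)=\sum_iD_i(f).$$
We claim that
$$\delta\,A(f)\le B(f).\tag{1}$$

We may assume that nonzero mean-zero functions exist. By (F1), $B$ is a norm on this finite-dimensional space, so $A/B$ attains its maximum $K\ge0$ at some $f\ne0$. Choose $j$ with $s=D_j(f)>0$, and let $g=E_jf$, which also has mean zero.

Passing from $f$ to $g$ lowers $B$ by at least $\delta s$. Indeed, $D_j(g)=0$, so Lemma 2 gives
$$B(g)\le B(f)-s+\sum_{i\ne j}\epsilon_{ij}\,s\le B(f)-\delta s.\tag{2}$$
It lowers $A$ by at most $s$. Indeed, $\mathbb E[g\mid\sigma_i]=\mathbb E[f\mid\sigma_i]$ for $i\ne j$, and the term $i=j$ changes by at most $\|f-g\|=s$. Therefore
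$$K\,B(f)=A(f)\le A(g)+s\le K\,B(g)+s\le K\,B(f)-K\delta s+s .$$
So $K\delta\le1$, which proves (1).

Now let $\phi\ne0$ be an eigenvector of $P$ with eigenvalue $\lambda=\lambda_2(P)$, orthogonal to the constants. Put $F=\sum_i\phi(\sigma_i)$. The stationary law of $P$ is that of a uniformly random vertex of $\sigma$, so $\mathbb EF=0$.

From a vertex $x$, the walk $P$ samples $\sigma$ conditioned on containing $x$ and moves to one of its other $d$ vertices uniformly. Hence
$$\mathbb E[F\mid\sigma_i]=\phi(\sigma_i)+d\,(P\phi)(\sigma_i)=(1+d\lambda)\,\phi(\sigma_i).$$
Also $D_i(F)\le\|\phi(\sigma_i)\|$, because $F-\phi(\sigma_i)$ does not depend on $\sigma_i$. Substituting $F$ into (1) gives
$$\delta\,|1+d\lambda|\sum_i\|\phi(\sigma_i)\|\le\sum_i\|\phi(\sigma_i)\| .$$
The sum is positive, so $1+d\lambda\le1/\delta$. $\blacksquare$

## 3. The theorem of Abdolazimi and Oveis Gharan

Let $\Delta(i)$ be the number of $j$ with $\epsilon_{ij}>0$, and let $\Delta=\max_i\Delta(i)$. For $n\ge1$, write $H_n(\ell)=\sum_{k=\max(\ell,1)}^n1/k$ and $H_n=H_n(0)$. Set $H_0=H_0(0)=1$.

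**Corollary 3** (main theorem of [AO]). *Let $(X,\pi)$ be totally connected and let $0<\delta<1$. Suppose that for every $i$:*

*(a) $\epsilon_{ij}H_{\Delta-1}\le\delta^2/10$ for all $j\ne i$;*

*(b) $\sum_{\ell=1}^{m}e_\ell\,H_{m-1}(\ell-1)\le1-\delta$, where $m=\Delta(i)$ and $e_1\ge\dots\ge e_m$ are the positive entries of row $i$ of $\mathcal I$.*

*Then $\lambda_2(P)\le\dfrac{c(1-\delta)}{d\delta}$, where $c=\dfrac{2(1+\delta^2/10)}{1+\delta}$.*

*Proof.* Since $c>1$, it suffices by Theorem 1 to show that (b) implies $e_1+\dots+e_m\le1-\delta$. This is immediate for $m\le1$. For $m\ge2$, let $\bar e$ be the mean of the $e_\ell$. Every initial segment has mean at least $\bar e$, so
$$\sum_{\ell=1}^me_\ell H_{m-1}(\ell-1)=\sum_{k=1}^{m-1}\frac{e_1+\dots+e_{k+1}}{k}\ge\bar e\sum_{k=1}^{m-1}\frac{k+1}{k}\ge m\bar e.\qquad\blacksquare$$

Thus hypothesis (a) can be dropped, and $c$ can be replaced by 1.

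**Two conventions.** The arXiv statement in [AO] lists each row in increasing order, while its proof sorts the row in decreasing order. It also leaves $H_0(0)$ undefined, while its proof uses that the weights in (b) sum to at least $m$. Corollary 3 follows their proof on both points.

The statement would be false with increasing order, or with $H_0(0)=0$. To see this, take $d\ge3$ and let the $\sigma_i$ be uniform signs, independent except that $\sigma_0$ and $\sigma_1$ have correlation $1/20$. Under either reading, the left side of (b) vanishes. Letting $\delta\to1$ would then give $\lambda_2(P)\le0$, but $1/(20d)$ is a nontrivial eigenvalue of $P$.

## 4. Later results from the same lemma

In this section, assume only that $X$ is totally connected and $\lambda_{\max}(\mathcal I)\le1-\delta$.

**The eigenvalue condition of [LO].** Taking a Perron vector on each irreducible block of $\mathcal I$ gives a positive vector $w$ with $\mathcal Iw\le(1-\delta)w$ entrywise. Multiply the $i$-th terms of $A$ and $B$ by $w_i$. Averaging out $\sigma_j$ then lowers $B$ by at least $\delta w_jD_j(f)$ and lowers $A$ by at most $w_jD_j(f)$. The rest of the proof is unchanged, so the conclusion of Theorem 1 holds.

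**The spectral gap of [GZ, CL].** The weighted form of (2), namely $B(E_jf)\le B(f)-\delta w_jD_j(f)$, holds for all $f$ and $j$. Averaging over $j$ gives
$$B\Big(\frac1{d+1}\sum_jE_jf\Big)\le\Big(1-\frac{\delta}{d+1}\Big)B(f).$$
Applied to a mean-zero eigenfunction, this shows that the Glauber dynamics $\frac1{d+1}\sum_jE_j$ has spectral gap at least $\delta/(d+1)$.

**The hitting-probability bound of [LO]** (see also [LL]). Let $G=(I-\mathcal I)^{-1}=\sum_{n\ge0}\mathcal I^n$, which has nonnegative entries, and let $C_{ij}=G_{ij}/\sqrt{G_{ii}G_{jj}}$. When $\mathcal I$ is substochastic, $G_{ij}/G_{jj}$ is the probability that the walk $\mathcal I$ started at $i$ hits $j$. We show that
$$1+d\,\lambda_2(P)\le\lambda_{\max}(C).\tag{3}$$

Fix $i$. For $j\ne i$ we have $G_{ij}=\sum_kG_{ik}\epsilon_{kj}$. So by Lemma 2, replacing $f$ by $E_jf$ does not increase $\sum_kG_{ik}D_k(f)$.

On the facets containing a given vertex of $T_i$, the product $\prod_{j\ne i}E_j$ is a Markov operator that preserves the conditional law. It has positive diagonal, and it is irreducible by (F1) applied to the link. Its powers applied to $f$ therefore converge to $\mathbb E[f\mid\sigma_i]$, and so
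$$G_{ii}\,D_i\big(\mathbb E[f\mid\sigma_i]\big)\le\sum_kG_{ik}D_k(f).$$

Take $f=F$ and $\lambda$ from Section 2, and put $x_k=D_k(F)=D_k(\phi(\sigma_k))$. Then $|1+d\lambda|\,G_{ii}x_i\le(Gx)_i$ for every $i$. If $x=0$, then $F=0$ by (F1), so $1+d\lambda=0$ and (3) holds. Otherwise, multiplying by $x_i$ and summing gives
$$1+d\lambda\le\frac{x^{\mathsf T}Gx}{\sum_iG_{ii}x_i^2}\le\lambda_{\max}(C).$$
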